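\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uT}{\underline{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of a Nash-Moser theorem]{A short proof of the Nash-Moser theorem for singular evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez-Samaniego and Lannes proved that singular evolution equations whose linearization satisfies tame estimates, with loss of derivatives, can be solved on a time interval independent of the singular parameter. We give a short proof of their theorem. At step $k$ we smooth the current iterate at frequency $2^k$ and take one exact Newton step from the smoothed point. Convergence follows from two applications of the linear estimate and one interpolation, and the induction carries a single inequality. The proof requires less regularity of the data than the original one, and does not use the hypothesis on the evolution operator of the singular part.
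\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

This paper is concerned with initial value problems of the type
\begin{equation}\label{ivp}
\left\lbrace
\begin{array}{l}
\displaystyle \dt u^\eps+\frac1\eps\cL^\eps(t)u^\eps+\cF^\eps[t,u^\eps]=h^\eps,\\[2mm]
u^\eps(0)=\uin^\eps,
\end{array}\right.
\end{equation}
posed in a scale of Banach spaces, with $\cL^\eps(t)$ linear and $0<\eps<\eps_0$. Suppose that the linearized problem obeys a tame estimate which is uniform in $\eps$, but which loses derivatives with respect to both the source and the reference state. The main theorem of Alvarez-Samaniego and Lannes \cite[Theorem 1]{AL} asserts that \eqref{ivp} then has a solution on a time interval that does not depend on $\eps$. Our purpose is to prove this theorem by a simpler argument.

The proof in \cite{AL} follows the method of Nash and Moser \cite{Nash,Moser}, in a form close to the short proof of Saint Raymond \cite{SR}; see also \cite{TZ} for singular problems. Each Newton correction is smoothed at a frequency $\theta_k$ before being added to the iterate. The bound on the high norms is then multiplied by a power of $\theta_k$ at each step, and one takes $\theta_{k+1}=\theta_k^r$ to absorb these factors. In \cite{AL} this leads to an induction on three coupled properties, with two auxiliary exponents to adjust and a first iterate to construct, after the singular term has been conjugated away.

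Other routes to theorems of this kind are known. H\"ormander's scheme \cite{Hormander}, and its dyadic version due to Baldi and Haus \cite{BH}, allow slowly growing frequencies, but one must record the accumulated errors and feed them back into the source term. Ekeland and S\'er\'e \cite{ES} solve a sequence of nonlinear Galerkin problems, tuned by five parameters. These methods aim at the best possible loss of derivatives, which we do not. Paradifferential calculus can replace the iteration by a fixed point argument \cite{AS}, but it is not available in an abstract scale.

We proceed as follows. Let $\cN(w)$ be the solution of \eqref{ivp} with $\cF^\eps$ replaced by its tangent affine map at $w$, and let $\cS_\theta$ be the smoothing operators of the scale. Up to an extension in time, the scheme is
\begin{equation}\label{idea}
u_0=0,\qquad u_{k+1}=\cN(\cS_{2^k}u_k).
\end{equation}
Two facts make it converge. First, $u_{k+1}$ depends on $u_k$ only through $\cS_{2^k}u_k$. Its high norm is therefore estimated afresh at each step from a bounded norm of $u_k$, and nothing accumulates. Second, the smoothing is done \emph{before} the Newton step, so that the smoothing error enters the next increment only \emph{quadratically}. Interpolation between the two resulting bounds gives a geometric series. No residual has to be tracked, and the only quantity to be chosen is the existence time. Moreover $\cS_\theta$ is never commuted with $\cL^\eps$, so the singular term needs no separate treatment.

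The ingredients have clear antecedents. Linearizing at a smoothed state goes back to \cite{Nash,Hormander}, and dyadic frequencies are used in \cite{BH}. Taking one Newton step per level, with an error quadratic in that of the coarser level, is the principle of the multilevel and two-grid methods of numerical analysis \cite{BR,Xu}. Interpolation between decay in a low norm and growth in a high norm is standard in Nash-Moser theory and in the Bona-Smith argument \cite{BS}. Our proof of uniqueness is that of \cite{AL}. What we contribute is the convergence proof for \eqref{idea}, which uses no result from these works.

\subsection{Organization of the paper}

The hypotheses are listed in Section \ref{sectass}. The theorem is stated in Section \ref{sectstatement} and proved in Section \ref{sectproof}, apart from two short lemmas which are checked in Section \ref{sectlemmas}. Section \ref{sectremarks} contains some comments.

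\subsection{Notations}

\begin{itemize}
\item[-] Constants are independent of $\eps$, and $C(\lambda)$ denotes a constant which is nondecreasing in $\lambda$.
\item[-] ${\mathfrak L}(X,Y)$ is the space of bounded linear maps from $X$ to $Y$.
\item[-] $\cF_u$ and $\cF_{uu}$ are the first two derivatives of $u\mapsto\cF[t,u]$.
\item[-] Given $T>0$, $m\geq0$ and a scale $(X^s)_{s\in\R}$, we write $X^s_T=C([0,T];X^s)$, with the supremum norm, and $F^s=X^s_T\times X^{s+m}$. We also set
$$
X^s_{(1)}=X^s_T\cap C^1([0,T];X^{s-m}),\qquad
|u|_{X^s_{(1)}}=|u|_{X^s_T}+|\eps\dt u|_{X^{s-m}_T},
$$
and $X^\infty_{(1)}=\bigcap_s X^s_{(1)}$.
\item[-] For $0\leq t\leq T$, we put
$\displaystyle \cI^s(t,f,g)=|g|_s+\int_0^t\sup_{0\leq t''\leq t'}|f(t'')|_s\,dt'$.
\end{itemize}

\subsection{Main assumptions}\label{sectass}

The framework is that of \cite{AL}.

\begin{definition}
A \emph{Banach scale} is a family of Banach spaces $(X^s,|\cdot|_s)_{s\in\R}$, with $X^{s'}\subset X^s$ and $|\cdot|_s\leq|\cdot|_{s'}$ for $s\leq s'$, together with linear operators $\cS_\theta$ ($\theta\geq1$) mapping each space of the family into all the others, such that
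\begin{align}
|\cS_\theta u|_{s'}&\leq C\theta^{s'-s}|u|_s&&(s\leq s'),\label{S1}\\
|(1-\cS_\theta)u|_{s}&\leq C\theta^{s-s'}|u|_{s'}&&(s<s'),\label{S2}\\
|u|_{(1-\mu)s+\mu s'}&\leq C|u|_s^{1-\mu}|u|_{s'}^{\mu}&&(s\leq s',\ 0\leq\mu\leq1).\label{S3}
\end{align}
The constants depend only on the indices.
\end{definition}

We fix such a scale, and numbers $T>0$, $s_0\in\R$ and $m,d_1,d_1'\geq0$. The three assumptions bear on the singular term, the nonlinearity and the linearized problem respectively.

\begin{assumption}\label{ass1}
For each $s\geq s_0$, the family $(\cL^\eps)_{0<\eps<\eps_0}$ is bounded in $C([0,T];{\mathfrak L}(X^{s+m},X^s))$.
\end{assumption}

\begin{assumption}\label{ass2}
For each $s\geq s_0$, the map $\cF^\eps$ belongs to $C([0,T];C^2(X^{s+m},X^s))$. For $t\in[0,T]$ and $u,v,v_1,v_2\in X^{s+m}$, and with $K=C(s,T,|u|_{s_0+m})$,
\begin{align*}
|\cF^\eps[t,u]|_s&\leq K|u|_{s+m},\\
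|\cF^\eps_u[t,u]v|_s&\leq K\big(|v|_{s+m}+|u|_{s+m}|v|_{s_0+m}\big),\\
|\cF^\eps_{uu}[t,u](v_1,v_2)|_s&\leq K\big(|v_1|_{s+m}|v_2|_{s_0+m}+|v_1|_{s_0+m}|v_2|_{s+m}\\
&\qquad\quad+|u|_{s+m}|v_1|_{s_0+m}|v_2|_{s_0+m}\big).
\end{align*}
\end{assumption}

\begin{assumption}\label{ass3}
For each $s\geq s_0+m$, $w\in X^{s+d_1}_{(1)}$ and $(f,g)\in F^{s+d_1'}$, the problem
\begin{equation}\label{lin}
\dt v+\frac1\eps\cL^\eps(t)v+\cF^\eps_u[t,w]v=f,\qquad v(0)=g,
\end{equation}
has exactly one solution $v\in X^s_T$, and for all $t\in[0,T]$,
$$
|v(t)|_s\leq C\big(\eps_0,s,T,|w|_{X^{s_0+m+d_1}_{(1)}}\big)
\Big(\cI^{s+d_1'}(t,f,g)+|w|_{X^{s+d_1}_{(1)}}\cI^{s_0+m+d_1'}(t,f,g)\Big).
$$
\end{assumption}

\begin{remark}
In \cite{AL}, Assumption \ref{ass1} also asks that $\dt+\frac1\eps\cL^\eps$ have a uniformly bounded evolution operator; we do not need this. The last estimate is printed there with $|v|_{X^s_T}$ on the left and a free time $t$ on the right. We have written the pointwise form, which follows from it, and which is the form used in the uniqueness proof of \cite{AL} and verified in the application given there.
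\end{remark}

\section{The Nash-Moser theorem}

\subsection{Statement of the theorem}\label{sectstatement}

For $D>\delta:=\max\{d_1,d_1'+m\}$, we set
$$
q:=D-m-d_1'>0\qquad\mbox{and}\qquad P_*:=d_1'+D+\frac{\delta D}{q}.
$$

\begin{theorem}\label{th}
Suppose that Assumptions \ref{ass1}--\ref{ass3} hold. Let $s\geq s_0+m$, $D>\delta$ and $P>P_*$, and let $(h^\eps,\uin^\eps)_{0<\eps<\eps_0}$ be a bounded family in $F^{s+P}$.

Then there is a time $\uT\in(0,T]$ such that, for every $\eps\in(0,\eps_0)$, the problem \eqref{ivp} has a unique solution $u^\eps\in C([0,\uT];X^{s+D})$. The family $(u^\eps)_{0<\eps<\eps_0}$ is bounded in this space.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{AL} has the same conclusion under the condition $P>P_{min}$, where
$$
P_{min}=\delta+\frac Dq\big(\sqrt\delta+\sqrt{2(\delta+q)}\big)^2
\geq\delta+2D+\frac{3\delta D}{q}>P_*.
$$
It is therefore contained in Theorem \ref{th}.
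\end{remark}

\subsection{Proof of the theorem}\label{sectproof}

We omit the superscript $\eps$ and the argument $t$ of $\cL$ and $\cF$, and we put
$$
\ell:=m+d_1',\qquad b:=P-d_1',\qquad \kappa:=q-(q+\delta)\frac Db .
$$
The condition $P>P_*$ means that $b>D(q+\delta)/q$. Hence
$$
\kappa>0\qquad\mbox{and}\qquad 0\leq\ell\leq\delta<D<b.
$$
The existence time $\uT\leq\min\{1,T\}$ will be chosen below. Functions are defined on $[0,T]$, but we measure them on $[0,\uT]$ by
$$
\|u\|_r:=\sup_{0\leq t\leq\uT}|u(t)|_{s+r}.
$$
Constants may depend on the fixed quantities of the theorem, including the bound on the data, but never on $\eps$, $\uT$ or the step $k$ of the iteration.

Let $\cQ(w,u):=\cF[u]-\cF[w]-\cF_u[w](u-w)$. By Taylor's formula and Assumption \ref{ass2} at the index $s+d_1'$,
\begin{equation}\label{taylor}
|\cQ(w,u)|_{s+d_1'}\leq C(R)\,|u-w|_s\,|u-w|_{s+\ell}
\qquad\mbox{if }\ |u|_{s+D},\,|w|_{s+D}\leq R.
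\end{equation}
By Assumption \ref{ass3} at the index $s$, the solution of \eqref{lin} with $g=0$ satisfies
\begin{equation}\label{low}
|v(t)|_s\leq C(R)\int_0^t\sup_{0\leq t''\leq t'}|f(t'')|_{s+d_1'}\,dt'
\qquad\mbox{if }\ |w|_{X^{s+D}_{(1)}}\leq R.
\end{equation}

For $w\in X^\infty_{(1)}$, the Newton step $\cN(w)$ is the solution $u$ on $[0,T]$ of the linear problem
\begin{equation}\label{newton}
\dt u+\frac1\eps\cL u+\cF[w]+\cF_u[w](u-w)=h,\qquad u(0)=\uin.
\end{equation}
We need one estimate on $\cN$ in high norm and one in low norm. Both are proved in Section \ref{sectlemmas}.

\begin{lemma}\label{lemhigh}
For $w\in X^\infty_{(1)}$, the function $\cN(w)$ is well defined and lies in $X^{s+b}_{(1)}$. If $|w|_{X^{s+D}_{(1)}}\leq R$, then
$$
\|\cN(w)\|_b\leq C(R)\big(1+|w|_{X^{s+b+\delta}_{(1)}}\big).
$$
\end{lemma}

\begin{lemma}\label{lemlow}
Let $w,w'\in X^\infty_{(1)}$ and $u=\cN(w)$. If $|w|_{X^{s+D}_{(1)}}$, $|w'|_{X^{s+D}_{(1)}}$ and $\|u\|_D$ are at most $R$, then
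$$
\|\cN(w')-u\|_0\leq C(R)\,\uT\,\big(\|u-w\|_0\|u-w\|_\ell+\|u-w'\|_0\|u-w'\|_\ell\big).
$$
\end{lemma}

\noindent\emph{The scheme.}
Assumption \ref{ass3} requires a reference state on the whole of $[0,T]$, so we extend functions from $[0,\uT]$ by reflection:
$$
Eu(t):=u(t)\quad(t\leq\uT),\qquad Eu(t):=2u(\uT)-u(\uT^2/t)\quad(t\geq\uT).
$$
This preserves $C^1$ regularity, and $|Eu|_{X^{s+D}_{(1)}}\leq3(\|u\|_D+\|\eps\dt u\|_{D-m})$. We define
$$
u_0:=0,\qquad w_k:=\cS_{2^k}Eu_k,\qquad u_{k+1}:=\cN(w_k).
$$
By Lemma \ref{lemhigh} the whole sequence is well defined, and $\|u_1\|_b\leq A$ for some $A>0$ independent of $\eps$ and $\uT$. We claim that if $\uT$ is small enough, then for all $k\geq0$,
\begin{equation}\tag{$H_k$}
\|u_{k+1}-u_k\|_r\leq A\,2^{k(r-D-\kappa)}\qquad\mbox{for }r\in\{0,\ell,D\}.
\end{equation}
The choice of $A$ gives $(H_0)$.

\medskip
\noindent\emph{Proof of $(H_{k+1})$ from $(H_0),\dots,(H_k)$.}
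Set $v:=u_{k+2}-u_{k+1}$. The constants implicit in $\lesssim$ may depend on $A$.

Summing the hypotheses with $r=D$ gives $\|u_j\|_D\leq A/(1-2^{-\kappa})$ for $j\leq k+1$, and hence $\|w_j\|_D\lesssim1$. The equation \eqref{newton} for $u_j=\cN(w_{j-1})$, multiplied by $\eps$, then gives $\|\eps\dt u_j\|_{D-m}\lesssim1$ by Assumptions \ref{ass1} and \ref{ass2} (this bound is trivial for $j=0$). Thus $|Eu_j|_{X^{s+D}_{(1)}}\lesssim1$, and by \eqref{S1},
$$
|w_j|_{X^{s+D}_{(1)}}\lesssim1,\qquad
|w_j|_{X^{s+b+\delta}_{(1)}}\lesssim2^{j(b+\delta-D)}\qquad(j\leq k+1).
$$
Lemma \ref{lemhigh}, applied to $w_k$ and to $w_{k+1}$, yields
\begin{equation}\label{vhigh}
\|v\|_b\lesssim2^{k(b+\delta-D)}.
\end{equation}

Next, for $j\in\{k,k+1\}$ and $r\in\{0,\ell\}$, we have by $(H_k)$ and \eqref{S2}
$$
\|u_{k+1}-w_j\|_r\leq\|u_{k+1}-u_j\|_r+\|(1-\cS_{2^j})u_j\|_r\lesssim2^{k(r-D)}.
$$
Lemma \ref{lemlow}, with $w=w_k$ and $w'=w_{k+1}$, yields
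\begin{equation}\label{vlow}
\|v\|_0\lesssim\uT\,2^{-kD}\,2^{k(\ell-D)}=\uT\,2^{-k(D+q)}.
\end{equation}

We now interpolate between \eqref{vlow} and \eqref{vhigh} by \eqref{S3}. For $r\in\{0,\ell,D\}$, the resulting exponent of $2^k$ is
$$
-(D+q)\Big(1-\frac rb\Big)+(b+\delta-D)\frac rb
=r-D-q+(q+\delta)\frac rb\leq r-D-\kappa.
$$
Consequently
$$
\|v\|_r\leq C_*\,\uT^{\,1-D/b}\,2^{(k+1)(r-D-\kappa)},
$$
with $C_*$ independent of $k$, $\eps$ and $\uT$. Since $D<b$, we can fix $\uT$ once and for all so that $C_*\uT^{\,1-D/b}\leq A$. This proves $(H_{k+1})$.

\medskip
\noindent\emph{Existence.}
By $(H_k)$, the sequence $(u_k)$ converges in $C([0,\uT];X^{s+D})$ to a limit $u$ with $\|u\|_D\leq A/(1-2^{-\kappa})$. By \eqref{S2}, we also have $\|w_k-u\|_0\to0$. The bound on $\cF_u$ at the index $s-m\geq s_0$ shows that
$$
\cF[w_k]+\cF_u[w_k](u_{k+1}-w_k)\longrightarrow\cF[u]\qquad\mbox{in }C([0,\uT];X^{s-m}).
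$$
For fixed $\eps$, we may therefore pass to the limit in the time integral of the equation \eqref{newton} for $u_{k+1}$. Hence $u$ solves \eqref{ivp} on $[0,\uT]$.

\medskip
\noindent\emph{Uniqueness.}
Let $u,u'\in C([0,\uT];X^{s+D})$ solve \eqref{ivp} for the same $\eps$. By the equation they are $C^1$ with values in $X^{s+D-m}$, so that $E$ extends them to elements of $X^{s+D}_{(1)}$, for which we keep the same names. The difference $v=u'-u$ solves \eqref{lin} on $[0,T]$ with $w=u$, $g=0$ and
$$
f:=\dt v+\frac1\eps\cL v+\cF_u[u]v\in X^{s+D-m}_T\subset X^{s+d_1'}_T.
$$
On $[0,\uT]$ we have $f=-\cQ(u,u')$, so $|f(t)|_{s+d_1'}\leq C|v(t)|_s$ there by \eqref{taylor}. By \eqref{low}, the function $y(t)=\sup_{t'\leq t}|v(t')|_s$ satisfies $y(t)\leq C\int_0^ty$ on $[0,\uT]$. Gronwall's lemma gives $y=0$. \qed

\subsection{Proof of Lemmas \ref{lemhigh} and \ref{lemlow}}\label{sectlemmas}

\subsubsection{Proof of Lemma \ref{lemhigh}}

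The problem \eqref{newton} is \eqref{lin} with $g=\uin$ and $f=h-\cF[w]+\cF_u[w]w$. Since $b+d_1'=P$ and $(f,g)\in F^{s+P}$, Assumption \ref{ass3} applies at the index $s+b$. It provides $\cN(w)\in X^{s+b}_T$, and the equation shows that $\dt\cN(w)\in X^{s+b-m}_T$. By Assumption \ref{ass2} at the indices $s+d_1'$ and $s+P$,
$$
\cI^{s_0+m+d_1'}(T,f,g)\leq C(R),\qquad
\cI^{s+P}(T,f,g)\leq C(R)\big(1+|w|_{X^{s+b+\ell}_T}\big).
$$
We insert these bounds in the estimate of Assumption \ref{ass3} and recall that $\max\{d_1,\ell\}=\delta<D$. The lemma follows. \qed

\subsubsection{Proof of Lemma \ref{lemlow}}

Let $v=\cN(w')-u$. By the definition of $\cQ$,
\begin{align*}
\cF[w]+\cF_u[w](u-w)&=\cF[u]-\cQ(w,u),\\
\cF[w']+\cF_u[w'](u+v-w')&=\cF[u]-\cQ(w',u)+\cF_u[w']v.
\end{align*}
Subtracting the equations \eqref{newton} for $\cN(w')$ and $\cN(w)$, we obtain
$$
\dt v+\frac1\eps\cL v+\cF_u[w']v=\cQ(w',u)-\cQ(w,u),\qquad v(0)=0.
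$$
The right-hand side lies in $X^{s+b-m}_T\subset X^{s+d_1'}_T$. We conclude by using \eqref{low} and \eqref{taylor} for $t\leq\uT$. \qed

\section{A few remarks}\label{sectremarks}

\subsection{Additional parameters}

The numbers $A$ and $C_*$, and hence $\uT$, depend only on $\eps_0$, $T$, the indices, the bound on the data, and the constants in \eqref{S1}--\eqref{S3} and in Assumptions \ref{ass1}--\ref{ass3}. The theorem is therefore uniform in any further parameter with respect to which these quantities are uniform.

\subsection{Regularity of the data}

The indices used in \cite{AL} for the Serre and Green-Naghdi equations are $m=d_1=2$, $d_1'=0$ and $D=4$. For these values $P_*=8$, whereas $P_{min}=38$. This comparison concerns the abstract theorem only. Section 3 of \cite{AL} gives variants of the main theorem (more time derivatives in the linear estimate, hypotheses restricted to an open set, approximate linearizations), some of which enter that application, and we have not treated them here.

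\begin{thebibliography}{99}

\bibitem{AS} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{A Nash-Moser theorem for singular evolution equations. Application to the Serre and Green-Naghdi equations}, Indiana Univ. Math. J. \textbf{57} (2008), 97--131; arXiv:math/0701681.

\bibitem{BH} P. Baldi and E. Haus, \emph{A Nash-Moser-H\"ormander implicit function theorem with applications to control and Cauchy problems for PDEs}, J. Funct. Anal. \textbf{273} (2017), 3875--3900.

\bibitem{BR} R. E. Bank and D. J. Rose, \emph{Analysis of a multilevel iterative method for nonlinear finite element equations}, Math. Comp. \textbf{39} (1982), 453--465.

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

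\bibitem{ES} I. Ekeland and \'E. S\'er\'e, \emph{A surjection theorem for maps with singular perturbation and loss of derivatives}, J. Eur. Math. Soc. \textbf{23} (2021), 3323--3349.

\bibitem{Hormander} L. H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem{Moser} J. Moser, \emph{A new technique for the construction of solutions of nonlinear differential equations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1824--1831.

\bibitem{Nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{SR} X. Saint Raymond, \emph{A simple Nash-Moser implicit function theorem}, Enseign. Math. (2) \textbf{35} (1989), 217--226.

\bibitem{TZ} B. Texier and K. Zumbrun, \emph{Nash-Moser iteration and singular perturbations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 499--527.

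\bibitem{Xu} J. Xu, \emph{Two-grid discretization techniques for linear and nonlinear PDEs}, SIAM J. Numer. Anal. \textbf{33} (1996), 1759--1777.

\end{thebibliography}

\end{document}
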